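\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathcal T}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\HH}{H_{\mathcal H}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\heading}[1]{\par\medskip\leftline{\bf #1}\nopagebreak\medskip}

\begin{document}

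\title{The Negative $K$-Groups of a Log Terminal Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\heading{Introduction}

The negative $K$-groups of a variety are invariants of its singularities. They vanish when the variety is smooth, and in dimension $n$ they always vanish below degree $-n$. Burke, Popa and Shen [6] have conjectured that, up to torsion, the vanishing of the remaining groups is governed by Hodge theory. In particular they predict that $m$-rational singularities force the lowest $2m+2$ of them to be torsion, and they prove this for projective varieties when $m=0$. In this article we prove the case $m=1$ for quasi-projective varieties of klt type, and hence for all Gorenstein ones. We do so by computing the fourth lowest homotopy $K$-group of a variety of klt type.

Varieties are irreducible and quasi-projective over $\C$. Let $X$ be a normal variety of dimension $n$, with Du Bois complexes $\DB^p_X$. We use the following conditions on $X$.
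\begin{enumerate}
\item $X$ is of {\em klt type} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. This condition is Zariski local [9]. It implies that $X$ has rational singularities, and the converse holds if $X$ is Gorenstein.
\item $X$ satisfies $D_m$ if the duality map $\DB^p_X\to R\mathcal Hom(\DB^{n-p}_X,\omega_X^\bullet)[-n]$ is an isomorphism for $0\le p\le m$. Rational singularities satisfy $D_0$.
\item $X$ is {\em pre-$m$-Du Bois} if $\mathcal H^b\DB^p_X=0$ for all $b>0$ and $p\le m$.
\item $X$ is {\em pre-$m$-rational} if it is pre-$m$-Du Bois and satisfies $D_m$. For $m=0$ this means that $X$ has rational singularities.
\end{enumerate}
See [6] for a discussion of these conditions. A variety with $m$-rational singularities is pre-$m$-rational and has $\dim\Sing X\le n-2m-2$.

Several cohomology theories will appear, all with rational coefficients. We write $H^k(X)$ for singular cohomology with its mixed Hodge structure, and $W_\bullet$ for the weight filtration. For Hodge structures, $\Hom$ and $\Ext^1$ are taken in the category of graded-polarizable mixed $\Q$-Hodge structures. The cdh motivic cohomology group $H^k_{\rm cdh}(X,\Q(j))$ is written $\HM^k(X,j)$. The absolute Hodge cohomology group, whose definition is recalled in the last section, is written $\HH^k(X,j)$. Finally, $KH$ is Weibel's homotopy $K$-theory. We prove:

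\begin{theorem}\label{main}
Let $X$ be a variety of klt type and dimension $n$.
\begin{itemize}
\item[(a)] Let $n\ge4$. If $X$ satisfies $D_1$, then $KH_{-i}(X)_\Q=0$ for all $i\ge n-3$. If $X$ is pre-$1$-rational, then $K_{-i}(X)_\Q=0$ for all $i\ge\max(n-3,\dim\Sing X)$.
\item[(b)] Let $n\ge5$. With no further hypothesis on $X$,
\[
KH_{-n+3}(X)_\Q\cong W_2H^{n-1}(X)\oplus W_4H^{n+1}(X)\oplus\Ext^1(\Q,H^n(X)(2)).
\]
This group is zero if and only if $W_{k-n+3}H^k(X)=0$ for all $k$.
\item[(c)] The regulator $\HM^k(X,2)\to\HH^k(X,2)$ is an isomorphism for all $k\ge6$.
\end{itemize}
\end{theorem}

Part (a) is the case $m=1$ of the vanishing statements in Conjectures C and E of [6], for varieties of klt type. Part (b) gives the case $i=n-3$ of their Conjecture B for these varieties, together with its converse. In [6], motivic cohomology in weights $0$ and $1$ is computed for normal projective varieties, and this determines the groups in degrees $-n$ and $-n+1$. For isolated singularities of klt type they also use the minimal model program to show that $\HM^{n+2}(X,2)=0$, which determines the group in degree $-n+2$. They leave the other weight two groups and the degree $-n+3$ open. We do not treat $m\ge2$. The example at the end shows that removing the klt hypothesis from our results would prove Bloch's conjecture for surfaces with $p_g=q=0$.

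The proof begins by factoring a resolution of $X$ into steps, each controlled by a morphism between klt varieties of smaller dimension. This is a variant of Koll\'ar's minimal model program in [16], and we use it in the way de Fernex, Koll\'ar and Xu [10] use the minimal model program to study dual complexes. By induction on dimension we find that the motive which measures the failure of Poincar\'e duality on $X$ is a Tate twist of an effective motive. In the language of Kahn and Sujatha [14], its birational motive is zero. The same induction handles motivic cohomology in top degree. Burke's recent preprint [5] on RC-invariant functors appears to be close in subject to these two steps (Lemmas \ref{twist} and \ref{top}). We have not compared the arguments, and we claim no priority for these lemmas. As in the method of Bloch and Srinivas [4], the Tate twist turns weight two into weight one, where motivic and Hodge cohomology agree. The theorem then follows from bounds on the weights of $H^k(X)$, which we obtain from the work of Park and Popa [17].

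\heading{A factorization of a resolution}

Call a projective birational morphism $\phi:V\to Z$ of normal varieties {\em elementary} if there is a $\Q$-Cartier prime divisor $S\subset V$ such that
\begin{enumerate}
\item $-S$ is $\phi$-ample,
\item $S$ and $T=\phi(S)$ are normal and of klt type, and
\item the general fiber of $S\to T$ is rationally connected (it may be a point).
\end{enumerate}
By (1), every contracted curve lies in $S$. The fibers of $\phi$ are connected, so $S=\phi^{-1}(T)$ and $\phi$ is an isomorphism over $Z-T$.

\begin{lemma}\label{factor}
Let $X$ be of klt type. There is a chain of normal varieties
\[
V_0\to Z_0\leftarrow V_1\to Z_1\leftarrow\dots\leftarrow V_r=X
\]
in which $V_0$ is smooth and each arrow is elementary or an isomorphism.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $(X,\Delta)$ be klt. Choose a log resolution $\pi:Y\to X$ whose exceptional locus is a divisor $E=\sum E_j$ supporting a $\pi$-ample divisor. If $E=0$ then $X$ is smooth, so assume $E\ne0$. Put $\Theta=\pi_*^{-1}\Delta+E$. Then
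\[
K_Y+\Theta=\pi^*(K_X+\Delta)+A,\qquad A=\sum a_jE_j,\quad a_j>0 .
\]
Let $\mathcal V=\bigoplus\mathbb RE_j$, and let $\mathcal A\subset\mathcal V$ be the nonempty open cone of $\pi$-ample divisors.

If $H\in\mathcal A$ is rational, then $A+H\sim_{\Q,X}K_Y+\Gamma$ for some klt pair $(Y,\Gamma)$. For any given $j$ we can instead arrange that $(Y,\Gamma)$ is plt with $\lfloor\Gamma\rfloor=E_j$. Indeed, lower the coefficients in $\Theta$ of all the $E_l$, or of all but $E_j$, by a small amount. Add the difference to $H$, and replace the resulting $\pi$-ample divisor by a general effective one with small coefficients.

Choose a rational $H\in\mathcal A$ with $A+H\in\mathcal A$, and a rational $\epsilon\in(0,1)$ such that $A+\epsilon H$ has positive coefficients. Put $D_t=A+tH$. Let $\mathcal P\subset A+\mathcal A$ be a rational polytope whose interior contains $D_t$ for $\epsilon\le t\le1$. By existence and finiteness of minimal models (Theorem 1.2 and Corollary 1.1.5 of [3]), $\mathcal P$ is a finite union of rational polytopes $\mathcal W$ of full dimension with the following property. There is a birational contraction $Y\dashrightarrow W$, with $W$ $\Q$-factorial and projective over $X$, such that for each $D\in\mathcal W$ the contraction is $D$-nonpositive and $D_W$ is nef over $X$. For rational $D$, the base point free theorem shows that $D_W$ is semiample over $X$.

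Consider the finitely many affine hyperplanes spanned by facets of the polytopes $\mathcal W$. After a small general change of $H$, each $D_t$ lies on at most one of them, and $D_\epsilon$ and $D_1$ lie on none. Call $t\in[\epsilon,1]$ {\em critical} if $D_t$ lies on one. The critical values are rational and finite in number. For rational $t$ put
\[
X_t=\Proj_X\bigoplus_{l\ge0}\pi_*\mathcal O_Y(\lfloor lD_t\rfloor).
\]
Then $X_1=Y$ and $X_\epsilon=X$.

{\it Step 2.} Let $I$ be a maximal interval of noncritical values. The $D_t$ with $t\in I$ lie in the interior of a single $\mathcal W$. Consider a curve of $W$ which is contracted over $X$. If an interior point of $\mathcal W$ has degree zero on it, then so does every element of $\mathcal V$, because $\mathcal W$ consists of nef divisors. So all rational interior points of $\mathcal W$ define the same contraction $W\to V$, and $V=X_t$ for all rational $t\in I$. These points span $\mathcal V$. Hence the transform of each $E_j$ on $V$ is $\Q$-Cartier and pulls back to its transform on $W$.

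Let $c$ be a critical endpoint of $I$. Then $D_c\in\mathcal W$, so $D_c$ is semiample on $V$ and defines a morphism $\phi:V\to Z=X_c$. These morphisms form a chain from $Y$ to $X$. It remains to show that $\phi$ is elementary if it contracts a curve $C$.

The linear function $D\mapsto D_V\cdot C$ is nonnegative on $\mathcal W$, positive on its interior, and zero at $D_c$. So $D_c$ lies in the relative interior of a facet, and the function vanishes on that facet. It is therefore independent of $C$ up to a positive factor. For $t\in I$ the divisor $(D_t)_V$ is exceptional and ample over $X$, so its negative is effective by the negativity lemma. Hence one of its components $S$, the transform of some $E_j$, has $S\cdot C<0$. Then $-S$ is numerically a positive multiple of $(D_t)_V$ over $Z$. This proves (1).

{\it Step 3.} Write $D_c\sim_{\Q,X}K_Y+\Gamma$ with $(Y,\Gamma)$ plt and $\lfloor\Gamma\rfloor=E_j$. Since $Y\dashrightarrow V$ is $D_c$-nonpositive, $(V,\Gamma_V)$ is plt. By adjunction $S$ is normal and of klt type (Chapter 4 of [15]). Moreover $K_V+\Gamma_V=\phi^*(K_Z+\Gamma_Z)$, so $(Z,\Gamma_Z)$ is log canonical and $T$ is its only log canonical center. A minimal log canonical center is normal and locally of klt type (Theorem 7.2 of [12]). This proves (2).

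Using a klt choice of $\Gamma$, we see that $Z$ is of klt type. Hacon and McKernan [13] prove that the fibers of a proper birational morphism onto a klt pair are rationally chain connected. They also prove that a rationally chain connected projective variety of klt type is rationally connected. The general fiber of $S\to T$ is a fiber of $\phi$ and is of klt type. This proves (3).
\end{proof}

\heading{The motive of a variety of klt type}

Let $\T$ be Voevodsky's category of effective geometric motives over $\C$ with rational coefficients. As a thick triangulated category it is generated by the motives of smooth projective varieties. The functor $M\mapsto M(1)$ is fully faithful, so its essential image $\T(1)$ is a thick subcategory. Put $\HM^k(M,j)=\Hom(M,\Q(j)[k])$, so that $\HM^k(V,j)=\HM^k(M(V),j)$. We use the following standard facts, which also hold for reducible schemes (see [23], [7], and the review in [6]).
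\begin{itemize}
\item[(M1)] Let $V\to Z$ be proper and an isomorphism outside a closed set $T\subset Z$ with preimage $S$. Then $M(V)\to M(Z)$ and $M(S)\to M(T)$ have isomorphic cones, and there is a long exact sequence
\[
\dots\to\HM^k(Z,j)\to\HM^k(V,j)\oplus\HM^k(T,j)\to\HM^k(S,j)\to\cdots
\]
\item[(M2)] $\HM^k(V,j)=0$ for $k>\dim V+j$. If $V$ is smooth, then $\HM^k(V,j)=\CH^j(V,2j-k)_\Q$, which is zero for $k>2j$.
\item[(M3)] The Chern character is a natural isomorphism
\[
KH_{-i}(V)_\Q\cong\bigoplus_{j\ge0}\HM^{2j+i}(V,j).
\]
\end{itemize}

For $X$ of dimension $n$ put $B(X)=M^c(X)^\vee(n)[2n]$, where $M^c$ is the motive with compact supports. This is an object of $\T$ with
\begin{equation}\label{BM}
\HM^k(B(X),j)=\CH^j(X,2j-k)_\Q ,
\end{equation}
and $B(X)=M(X)$ if $X$ is smooth. A resolution $Y\to X$ gives a morphism $B(X)\to B(Y)=M(Y)\to M(X)$. Define $N(X)$ by the triangle
\begin{equation}\label{N}
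B(X)\to M(X)\to N(X)\to B(X)[1].
\end{equation}
Call a morphism of $\T$ a {\em birational equivalence} if its cone lies in $\T(1)$. If two of $f$, $g$, $gf$ are birational equivalences, then so is the third.

\begin{lemma}\label{twist}
\begin{itemize}
\item[(a)] Let $f:P\to Q$ be a surjective morphism of smooth projective varieties with rationally connected general fiber. Then $M(f)$ is a birational equivalence.
\item[(b)] If $X$ is of klt type and $U\subset X$ is smooth, open and dense, then $M(U)\to M(X)$ is a birational equivalence.
\item[(c)] If $X$ is of klt type, then $N(X)\in\T(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $g:Q'\to P$, with $Q'$ smooth and projective, such that $h=fg$ is surjective and generically finite, say of degree $d$. Then $\sigma=\frac1d\,g_*h^*:M(Q)\to M(P)$ is a section of $f_*$. So the cone of $f_*$ is a shift of the image of the idempotent $u=1-\sigma f_*$.

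For a general point $x\in P$, the cycle $u[x]$ has degree zero and lies in one rationally connected fiber. So it is zero in $\CH_0(P)_\Q$. By the Bloch--Srinivas argument ([4], or Theorem 10.19 of [24]), the correspondence $u$ is supported on $D\times P$ for some divisor $D\subset P$. Hence $u$ factors through the Gysin map $M(P)\to M(\tilde D)(1)[2]$, where $\tilde D$ is a resolution of $D$. The image of $u$ is thus a retract of an object of $\T(1)$.

(b) By the Gysin triangle, a dense open immersion of smooth varieties induces a birational equivalence. So the assertion does not depend on $U$. Call a variety {\em good} if the assertion holds for it. We use induction on $\dim X$. By Lemma \ref{factor} it is enough to show, for an elementary $\phi:V\to Z$ in this dimension, that $M(\phi)$ is a birational equivalence, since then $V$ is good if and only if $Z$ is.

By (M1) we may consider $M(S)\to M(T)$ instead. Choose a morphism $P\to Q$ of smooth projective varieties birational to $S\to T$. Choose dense open sets $U_S$ and $U_T$, common to $S$ and $P$ and to $T$ and $Q$ respectively, with $U_S$ mapping to $U_T$. By (a), $M(U_S)\to M(U_T)$ is a birational equivalence. By induction $S$ and $T$ are good, so $M(S)\to M(T)$ is one too.

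(c) Let $U\subset X$ be a dense open set over which $Y\to X$ is an isomorphism. The natural map $M(U)\to M(X)$ factors as
\[
M(U)=B(U)\to B(X)\to M(X).
\]
The cone of the first arrow is $M^c(X-U)^\vee(n)[2n]$. By resolution and localization, it is built from the motives
\[
M(P)^\vee(n)[2n]=M(P)(n-d)[2n-2d]
\]
with $P$ smooth projective of dimension $d<n$. So the first arrow is a birational equivalence. The composite is one by (b), and therefore so is the second arrow.
\end{proof}

For a variety $V$ put $A^j(V)=\HM^{\dim V+j}(V,j)$. For isolated singularities, the vanishing statement in the next lemma with $j=2$ is Theorem I of [6]. We will also need the case $j=3$.

\begin{lemma}\label{top}
Let $X$ be of klt type and dimension $n$, and let $\tilde X\to X$ be a resolution. Then $A^j(X)\to A^j(\tilde X)$ is bijective for all $j$. In particular $\HM^{n+j}(X,j)=0$ for $j<n$.
\end{lemma}

\begin{proof}
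By (M1) and (M2), pullback along any proper birational morphism is surjective on $A^j$. Between smooth varieties it is also injective, by the projection formula. So the assertion does not depend on the resolution. We use induction on $n$. By Lemma \ref{factor} it is enough to show that $A^j(Z)\to A^j(V)$ is injective for an elementary $\phi:V\to Z$ in dimension $n$. By (M1) this amounts to the surjectivity of
\begin{equation}\label{onto}
\HM^{n-1+j}(V,j)\oplus\HM^{n-1+j}(T,j)\to A^j(S).
\end{equation}
Let $e=\dim T$. If $e=n-1$, then $S\to T$ is birational and the second summand already surjects. Assume $e\le n-2$.

By induction $A^j(S)=A^j(\tilde S)$ for a resolution $\tilde S$. This group is zero for $j<n-1$. For $j\ge n-1$ it is a higher Chow group of zero-dimensional cycles. It is therefore spanned by products $[x]\cdot\alpha$, with $x\in\tilde S$ a closed point and $\alpha\in\HM^{j-n+1}(\Spec\C,j-n+1)$. By the moving lemma for zero-cycles we may take $x$ general. The map (\ref{onto}) is linear over the motivic cohomology of $\C$. So it suffices to lift $[x]$ to $\HM^{2n-2}(V,n-1)$.

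Let $z\in T$ be the image of $x$. Let $F\subset S$ and $\tilde F\subset\tilde S$ be the fibers over $z$. Then $T$ is smooth at $z$, and $\tilde F$ is smooth, rationally connected and birational to $F$. On an affine neighborhood $Z^0$ of $z$ in $Z$, choose functions $t_1,\dots,t_e$ which cut out the reduced point $z$ in $T\cap Z^0$. Choose $l>0$ with $lS$ Cartier, and put $L=\mathcal O_V(-lS)$. On $\phi^{-1}(Z^0)$, form the tensor product of the complex $L\to\mathcal O_V$ with the Koszul complex of $t_1,\dots,t_e$. It is acyclic outside $F$, which is closed in $V$. So it extends by zero to a perfect complex $\mathcal E$ on $V$.

The class $[\mathcal E]\,(1-[L])^{n-2-e}\in K_0(V)$ pulls back to
\[
[\mathcal O_{\tilde F}]\,(1-[L])^{n-1-e}\in K_0(\tilde S).
\]
So the weight $n-1$ part of its Chern character pulls back to the zero-cycle $(-c_1(L))^{n-1-e}\cdot[\tilde F]$. This cycle has nonzero degree on $\tilde F$, because $L$ is ample on $F$ and $\dim F=n-1-e$. Since $\tilde F$ is rationally connected, the cycle is a nonzero multiple of $[x]$. This proves the first assertion, and the second follows from (M2).
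\end{proof}

\heading{The weights of the singular cohomology}

We use Saito's mixed Hodge modules [18], [19], and write $\D$ for duality. A resolution of $X$ gives a morphism
\[
\gamma:\Q^H_X[n]\to\D(\Q^H_X[n])(-n).
\]
Let $\mathcal K$ be its fiber. We recall three facts about $\gamma$ from [17] (see also [11]).
\begin{itemize}
\item[(H1)] Up to a shift, $\gr^F_{-p}\DR(\gamma)$ is the duality map of $\DB^p_X$. So $D_m$ says that $\gr^F_{-p}\DR(\mathcal K)=0$ for all $p\le m$.
\item[(H2)] $\gamma$ factors through the intersection complex $IC^H_X$, and the truncation $\tau_{\le0}\mathcal K$ is the fiber of $\Q^H_X[n]\to IC^H_X$.
\item[(H3)] If $X$ satisfies $D_m$, then the support of $\mathcal K$, which is the locus where $X$ is not a rational homology manifold, has codimension at least $2m+3$.
\end{itemize}

Say that a mixed Hodge structure has {\em types $\ge a$} if $p,q\ge a$ for all of its Hodge types $(p,q)$. Its weights are then at least $2a$. For projective $X$, bounds like those in part (b) below are derived in [6] from Hodge symmetry.

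\begin{lemma}\label{weights}
Suppose that $X$ has dimension $n$ and satisfies $D_m$. Then for all $k$,
\begin{itemize}
\item[(a)] $H^k(X,\mathcal K)$ has types $\ge m+1$, and
\item[(b)] $W_{k-1}H^k(X)$ has types $\ge m+1+\max(0,k-n)$.
\end{itemize}
\end{lemma}

\begin{proof}
On any variety, let $\mathcal C$ be the class of bounded complexes $\mathcal N$ of mixed Hodge modules with $\gr^F_{-p}\DR(\mathcal N)=0$ for all $p\le m$. By duality this is equivalent to $\gr^F_p\DR(\D\mathcal N)=0$ for all $p\le m$. Work with right $\mathcal D$-modules in a local embedding. If $\mathcal M$ is a filtered complex and $F_{p-1}\mathcal M$ and all lower steps are acyclic, then $\gr^F_p\DR(\mathcal M)\simeq\gr^F_p\mathcal M$. By induction on $p$ and strictness,
\[
\mathcal N\in\mathcal C\iff F_mH^i(\D\mathcal N)=0\text{ for all }i .
\]
Hence $\mathcal N\in\mathcal C$ if and only if all simple subquotients of all the $H^i\mathcal N$ are in $\mathcal C$. In particular, $\mathcal K$ and $\tau_{\le0}\mathcal K$ are in $\mathcal C$ by (H1).

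Let $\iota:X\to\bar X$ be a projective compactification whose boundary is a Cartier divisor. The functors $\iota_*$ and $\iota_!$ are exact and dual to each other. By the formula for the Hodge filtration of $\iota_!$ (2.8 of [19]), $F_m\mathcal M=0$ implies $F_m\iota_!\mathcal M=0$. So $\iota_*$ preserves $\mathcal C$.

Let $\mathcal L\in\mathcal C$ be a simple Hodge module on $\bar X$. Since $\bar X$ is projective,
\[
\gr_F^pH^l(\bar X,\mathcal L)=H^l(\bar X,\gr^F_{-p}\DR(\mathcal L))=0\quad\text{for }p\le m.
\]
So $H^l(\bar X,\mathcal L)$ has types $\ge m+1$. For $l>0$, hard Lefschetz gives $H^l(\bar X,\mathcal L)\cong H^{-l}(\bar X,\mathcal L)(-l)$, which has types $\ge m+1+l$.

Applying this to the simple constituents of $\iota_*\mathcal K$ proves (a). The complex $\iota_*\tau_{\le0}\mathcal K$ lies in degrees $\le0$. So $H^{k-n}(X,\tau_{\le0}\mathcal K)$ is an iterated extension of subquotients of groups $H^l(\bar X,\mathcal L)$ with $l\ge k-n$. It therefore has types $\ge m+1+\max(0,k-n)$. By (H2) there is an exact sequence
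\[
H^{k-n}(X,\tau_{\le0}\mathcal K)\to H^k(X)\to IH^k(X).
\]
The last term has weights $\ge k$, and (b) follows.
\end{proof}

\heading{Comparison with Hodge cohomology}

There is a Hodge realization from constructible motives over a variety to complexes of mixed Hodge modules, and it commutes with the six operations [22]. Over $\Spec\C$ we compose it with duality. This gives a contravariant triangulated functor $R\Gamma$ from $\T$ to the bounded derived category of graded-polarizable mixed Hodge structures. Write $H^k(M)$ for the cohomology of $R\Gamma(M)$. For the motives in (\ref{N}) we have
\[
H^k(M(X))=H^k(X),\qquad H^k(B(X))=H^{2n-k}_c(X)^\vee(-n),
\]
and $H^k(N(X))=H^{k-n}(X,\mathcal K)$.

Put $\HH^k(M,j)=\Hom(\Q,R\Gamma(M)(j)[k])$ and $\HH^k(X,j)=\HH^k(M(X),j)$. The functor $R\Gamma$ induces the {\em regulator} $\HM^k(M,j)\to\HH^k(M,j)$. By [2] there is an exact sequence
\begin{equation}\label{beil}
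0\to\Ext^1(\Q,H^{k-1}(M)(j))\to\HH^k(M,j)\to\Hom(\Q,H^k(M)(j))\to0 .
\end{equation}
Polarizable pure Hodge structures are semisimple, so
\begin{equation}\label{ext}
\Ext^1(\Q,H)=0\quad\text{if }W_{-1}H=0 .
\end{equation}
Part (a) of the next lemma is well known. See [1] for a much more precise theory.

\begin{lemma}\label{reg}
\begin{itemize}
\item[(a)] For $M\in\T$ and $j=0,1$, the regulator is an isomorphism in all degrees.
\item[(b)] If $X$ is of klt type, then $\HM^k(X,2)\to\HH^k(X,2)$ is an isomorphism for $k\ge6$.
\item[(c)] If $X$ is of klt type and satisfies $D_2$, then $\HM^k(X,2)\cong\CH^2(X,4-k)_\Q$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The motives satisfying (a) form a thick subcategory, so we may take $M=M(P)$ with $P$ smooth and projective. Use (M2), (\ref{beil}) and (\ref{ext}). For $j=0$, both sides are $\Q$ in degree $0$ and vanish otherwise. For $j=1$, both sides vanish outside degrees $1$ and $2$. In these degrees a natural transformation is determined by its values on the coordinate of $\mathbb G_m$ and on $\mathcal O(1)$ over projective spaces. So, up to nonzero scalars, the regulator is the logarithm $\C^*\otimes\Q\to\C/2\pi i\Q$ and the first Chern class $\Pic(P)_\Q\to\HH^2(P,1)$. The first map is bijective. The second is bijective by the Lefschetz $(1,1)$ theorem and the identification $\Pic^0(P)_\Q=\Ext^1(\Q,H^1(P)(1))$. This proves (a).

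Now let $X$ be of klt type. By Lemma \ref{twist}(c), $N(X)\cong M(1)$ for some $M\in\T$. Part (a) for $M$ gives
\begin{equation}\label{Niso}
\HM^k(N(X),2)\cong\HH^k(N(X),2)\quad\text{for all }k.
\end{equation}
By (\ref{BM}), $\HM^k(B(X),2)=0$ for $k\ge5$. The group $H^k(B(X))$ has weights $\ge k$, so (\ref{beil}) and (\ref{ext}) give $\HH^k(B(X),2)=0$ for $k\ge5$. Thus in both theories, $M(X)$ and $N(X)$ have the same weight two cohomology in degrees $k\ge6$. This proves (b).

Under $D_2$, Lemma \ref{weights}(a) shows that all weights of $H^*(N(X))$ are at least $6$. So both sides of (\ref{Niso}) vanish, and (c) follows from (\ref{BM}) and (\ref{N}).
\end{proof}

To pass from $KH$ to $K$ we need the link between Du Bois complexes and $K$-regularity found by Shen [20]. It is used for the same purpose in [6]. We include a proof in the range that we need.

\begin{lemma}\label{KKH}
Let $X$ be pre-$m$-rational of dimension $n$, and let $s=\dim\Sing X$. Then $K_{-i}(X)\cong KH_{-i}(X)$ for $i\ge\max(s,n-2m-1)$.
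\end{lemma}

\begin{proof}
We first claim that on a pre-$m$-Du Bois variety of dimension $n$,
\begin{equation}\label{supp}
\dim\Supp\mathcal H^b\DB^p_X\le n-m-1-b
\end{equation}
whenever $b>0$ and the sheaf is nonzero. Nonvanishing forces $p\ge m+1$, and it forces $p+b\le n$ by Steenbrink's vanishing theorem. This proves the claim when the support is finite. Otherwise let $H$ be a general hyperplane section. By [21], $H$ is pre-$m$-Du Bois and there is a triangle
\[
\DB^{p-1}_H\otimes\mathcal O_H(-H)\to\DB^p_X\otimes^L\mathcal O_H\to\DB^p_H\to .
\]
The $b$-th cohomology sheaf of the middle term is $(\mathcal H^b\DB^p_X)|_H$, so the claim follows by induction on $n$.

Let $C^p$ be the cone of $\bigwedge^pL_{X/\C}\to\DB^p_X$, where $L_{X/\C}$ is the cotangent complex and the exterior power is derived. Its cohomology sheaves are supported on $\Sing X$, and in positive degrees they are those of $\DB^p_X$. We claim that
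\begin{equation}\label{Cp}
H^a(X,C^p)=0\quad\text{for }a\ge p+i .
\end{equation}
For $p=0$ we have $C^0=0$, since rational singularities are Du Bois. For $p\ge1$ we have $a>s$, so the sheaves $\mathcal H^bC^p$ with $b\le0$ contribute nothing. Those with $b>0$ occur only for $p\ge m+1$. In that case $a\ge n-m$, and they contribute nothing by (\ref{supp}).

Let $\mathcal F_K$, $\mathcal F_{HC}$ and $\mathcal F_{HH}$ be the fibers, evaluated on $X$, of the maps from $K$-theory, cyclic homology and Hochschild homology over $\Q$ to their cdh sheafifications. By [8], $\mathcal F_K\simeq\mathcal F_{HC}[1]$, and the Hodge decomposition gives
\[
\pi_{q-1}\mathcal F_{HH}=\bigoplus_pH^{p-q}(X,C^p_\Q),
\]
where $C^p_\Q$ is defined like $C^p$ using differentials over $\Q$. The complex $C^p_\Q$ has a finite filtration with quotients $\Omega^l_{\C/\Q}\otimes_\C C^{p-l}$. So (\ref{Cp}) gives $\pi_{q-1}\mathcal F_{HH}=0$ for $q\le-i$. Since $\mathcal F_{HC}$ is bounded below, the SBI sequence gives the same vanishing for $\mathcal F_{HC}$. Hence $\pi_q\mathcal F_K=0$ for $q\le-i$. The cdh sheafification of $K$ is $KH$, so the lemma follows.
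\end{proof}

The main theorem now follows by examining one weight at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Part (c) is Lemma \ref{reg}(b).

Since $X$ satisfies $D_0$, Lemma \ref{weights}(b) shows that $W_0H^k(X)=0$ for $k\ge1$, that $W_1H^k(X)=0$ for $k\ge2$, and that $W_2H^k(X)$ is of type $(1,1)$ for $k\ge3$. By Lemma \ref{reg}(a), (\ref{beil}) and (\ref{ext}), we get for $i\ge1$
\begin{equation}\label{low}
\HM^i(X,0)=0,\qquad\HM^{i+2}(X,1)\cong W_2H^{i+2}(X).
\end{equation}
In (M3) with $i\ge1$, the terms with $j>n-i$ vanish by (M2), and the term with $j=n-i$ vanishes by Lemma \ref{top}. So for $i\ge1$,
\begin{equation}\label{table}
KH_{-i}(X)_\Q\cong
\begin{cases}
0& i\ge n-1,\\
W_2H^n(X)& i=n-2,\\
W_2H^{n-1}(X)\oplus\HM^{n+1}(X,2)& i=n-3.
\end{cases}
\end{equation}

We prove (b). Since $n\ge5$, part (c) gives $\HM^{n+1}(X,2)\cong\HH^{n+1}(X,2)$. By Lemma \ref{weights}(b), $W_4H^{n+1}(X)$ is of type $(2,2)$, so it is identified with $\Hom(\Q,H^{n+1}(X)(2))$. The formula now follows from (\ref{beil}) and (\ref{table}).

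For the vanishing criterion put $H=H^n(X)(2)$. By Lemma \ref{weights}(b), the only possible types of $W_{-1}H=(W_3H^n(X))(2)$ are $(-1,-1)$, $(-1,0)$ and $(0,-1)$. So $W_{-1}H=H_1(G,\Q)$ for a semiabelian variety $G$, and $\Ext^1(\Q,W_{-1}H)=G(\C)\otimes\Q$. By (\ref{ext}) there is an exact sequence
\[
\Hom(\Q,H/W_{-1}H)\to G(\C)\otimes\Q\to\Ext^1(\Q,H)\to0 .
\]
The first term is countable, and the second is uncountable unless $G=0$. So $\Ext^1(\Q,H)=0$ if and only if $W_3H^n(X)=0$. Thus $KH_{-n+3}(X)_\Q=0$ if and only if $W_{k-n+3}H^k(X)=0$ for $k=n-1$, $n$ and $n+1$. For the other values of $k$ this vanishing always holds by Lemma \ref{weights}(b). Indeed $k-n+3\le1$ if $k\le n-2$, and $k-n+3<2+2(k-n)$ if $k\ge n+2$. This proves (b).

We prove (a). Under $D_1$, Lemma \ref{weights}(b) gives
\[
W_2H^{n-1}(X)=W_3H^n(X)=W_4H^{n+1}(X)=0 .
\]
By (\ref{table}) it remains to show that $\HM^{n+1}(X,2)=0$. For $n\ge5$ this follows from (c), (\ref{beil}) and (\ref{ext}). For $n=4$, (H3) gives $\mathcal K=0$. So $X$ satisfies $D_2$, and $\HM^5(X,2)=0$ by Lemma \ref{reg}(c). This proves the statement about $KH$. The statement about $K$ follows from Lemma \ref{KKH} with $m=1$.
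\end{proof}

\begin{corollary}
Let $X$ be a Gorenstein variety of dimension $n\ge4$ with $1$-rational singularities, for instance a hypersurface with minimal exponent greater than $2$. Then $K_{-i}(X)$ is torsion for all $i\ge n-3$.
\end{corollary}

\begin{proof}
The variety $X$ is of klt type, is pre-$1$-rational, and has $\dim\Sing X\le n-4$. Apply Theorem \ref{main}(a).
\end{proof}

The next corollary was proved for isolated singularities in Theorems D and F of [6].

\begin{corollary}\label{third}
If $X$ is of klt type and dimension $n\ge3$, then
\[
K_{-n+2}(X)_\Q\cong KH_{-n+2}(X)_\Q\cong\gr^W_2H^n(X).
\]
\end{corollary}

\begin{proof}
Since $\dim\Sing X\le n-2$, the first isomorphism is Lemma \ref{KKH} with $m=0$. The second follows from (\ref{table}), because $W_1H^n(X)=0$.
\end{proof}

In dimension at most four, Conjectures C and E of [6] consist of the vanishing statements for $m=0$ and $m=1$ and the formula of Corollary \ref{third}. By (\ref{table}), Lemma \ref{KKH} and Theorem \ref{main}(a), both conjectures therefore hold in full for varieties of klt type and dimension at most four.

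It is shown in [6] that Bloch's conjecture on zero-cycles implies the formula of Corollary \ref{third} for threefolds with isolated rational singularities. We close with a construction that gives the converse.

\begin{example}
Let $P$ be a smooth projective surface with $p_g=q=0$, let $L$ be a sufficiently ample line bundle, and let $R=\bigoplus_{l\ge0}H^0(P,L^l)$. Then $\Spec R$ has a rational singularity, because $H^b(P,L^l)=0$ for $b>0$ and $l\ge0$. Choose $f\in R_2$ with smooth zero curve, and put
\[
X=\Proj R[x,y]/(xy-f),\qquad\deg x=\deg y=1 .
\]
The charts $x\ne0$ and $y\ne0$ are copies of $\Spec R$, and their vertices are the only singular points of $X$. Blowing up the vertices gives a smooth conic bundle $Y\to P$, whose two exceptional divisors are sections. By (M1) and (M2),
\[
\HM^5(X,2)=\operatorname{coker}\bigl(\CH^2(Y)_\Q\to\CH_0(P)_\Q\oplus\CH_0(P)_\Q\bigr).
\]
Let $U\subset P$ be a dense open set on which $L$ is trivial and $f$ has no zero. Over $U$ the bundle $Y$ is $U\times\mathbb P^1$, and the two sections are $0$ and $\infty$. So taking the difference of the two components maps $\HM^5(X,2)$ onto $\CH_0(U)_\Q$.

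The proof of (\ref{low}) used only $D_0$, so
\[
KH_{-1}(X)_\Q\cong\gr^W_2H^3(X)\oplus\HM^5(X,2).
\]
The first summand is finite dimensional. Hence, if the formula of Corollary \ref{third} holds for $X$, then $\CH_0(U)_\Q=0$, and $\CH_0(P)_\Q$ is supported on a curve. Since $q=0$, Roitman's theorems (Chapter 10 of [24]) then give $\CH_0(P)=\mathbb Z$. So Corollary \ref{third} cannot be extended to all rational singularities without proving Bloch's conjecture for every such surface $P$.
\end{example}

\medskip
\centerline{REFERENCES}
\medskip

[1] L. Barbieri-Viale and B. Kahn, ``On the Derived Category of 1-Motives'', Ast\'erisque {\bf 381}, 2016.

[2] A. Beilinson, {\it Notes on absolute Hodge cohomology}, Contemp. Math. {\bf 55}, Part I (1986) 35--68.

[3] C. Birkar, P. Cascini, C. Hacon and J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010) 405--468.

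[4] S. Bloch and V. Srinivas, {\it Remarks on correspondences and algebraic cycles}, Amer. J. Math. {\bf 105} (1983) 1235--1253.

[5] A. Burke, {\it The dual complex and RC-invariant functors}, arXiv:2610.30608.

[6] A. Burke, M. Popa and W. Shen, {\it Negative $K$-theory and Hodge theory}, arXiv:2607.12672.

[7] D.-C. Cisinski and F. D\'eglise, ``Triangulated Categories of Mixed Motives'', Springer, 2019.

[8] G. Corti\~nas, C. Haesemeyer and C. Weibel, {\it $K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. {\bf 21} (2008) 547--561.

[9] T. de Fernex and C. Hacon, {\it Singularities on normal varieties}, Compos. Math. {\bf 145} (2009) 393--414.

[10] T. de Fernex, J. Koll\'ar and C. Xu, {\it The dual complex of singularities}, Adv. Stud. Pure Math. {\bf 74} (2017) 103--129.

[11] B. Dirks, S. Olano and D. Raychaudhury, {\it A Hodge theoretic generalization of $\Q$-homology manifolds}, preprint, 2025.

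[12] O. Fujino and Y. Gongyo, {\it On canonical bundle formulas and subadjunctions}, Michigan Math. J. {\bf 61} (2012) 255--264.

[13] C. Hacon and J. McKernan, {\it On Shokurov's rational connectedness conjecture}, Duke Math. J. {\bf 138} (2007) 119--136.

[14] B. Kahn and R. Sujatha, {\it Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017) 6778--6831.

[15] J. Koll\'ar, ``Singularities of the Minimal Model Program'', Cambridge University Press, 2013.

[16] J. Koll\'ar, {\it Relative MMP without $\Q$-factoriality}, Electron. Res. Arch. {\bf 29} (2021) 3193--3203.

[17] S. G. Park and M. Popa, {\it Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

[18] M. Saito, {\it Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. {\bf 24} (1988) 849--995.

[19] M. Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. {\bf 26} (1990) 221--333.

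[20] W. Shen, {\it On higher Du Bois singularities and $K$-regularity}, preprint, 2025.

[21] W. Shen, S. Venkatesh and A. D. Vo, {\it On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

[22] S. Tubach, {\it On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. {\bf 161} (2025).

[23] V. Voevodsky, {\it Triangulated categories of motives over a field}, in: ``Cycles, Transfers, and Motivic Homology Theories'', Ann. of Math. Stud. {\bf 143} (2000) 188--238.

[24] C. Voisin, ``Hodge Theory and Complex Algebraic Geometry II'', Cambridge University Press, 2003.

\end{document}
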